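\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\hol}{hol}
\newcommand{\GBS}{\mathcal{GBS}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Baumslag--Solitar groups are almost convex only when unimodular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20E08}
\keywords{Almost convexity, Po\'enaru's condition, generalized Baumslag--Solitar groups, holonomy, distortion}

\begin{document}

\begin{abstract}
We show that a non-solvable Baumslag--Solitar group $\BS(p,q)$ has an almost convex Cayley graph if and only if $|p|=|q|$. More generally, a folded graph of $\ZZ^n$'s acts geometrically on an almost convex space if and only if its holonomy is bounded.
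\end{abstract}
\maketitle

A simple way of asking a group to be non-positively curved is to require the balls of a Cayley graph to be nearly convex. This idea was made precise by Cannon \cite{Cannon}.

\begin{definition}
Let $X$ be a geodesic metric space, or the vertex set of a connected graph. Write $B(r)$ for the closed ball of radius $r$ around a base point $o$. A \textbf{chain} is a finite sequence of points in which consecutive terms are at distance at most $1$.
\begin{itemize}
\item The \textbf{convexity function} $c(r)$ is the least integer such that, for all $s\leq r$, any two points of $B(s)$ at distance at most $3$ are joined by a chain in $B(s)$ with at most $c(r)$ steps.
\item The space $X$ is \textbf{almost convex} if $c$ is bounded.
\end{itemize}
\end{definition}

Cannon uses $2$ in place of $3$, and proves that this choice is immaterial for almost convexity. Passing through $o$ shows that $c(r)\leq 2\lceil r\rceil$. A weakening of almost convexity, known as Po\'enaru's condition, asks for sublinear growth; see \cite{EH}.

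Almost convexity depends on the generating set \cite{Thiel}. In order to rule it out for a group, one must therefore control all of its word metrics. The classical examples are as follows.
\begin{itemize}
\item Almost convex for some generating set: hyperbolic groups and virtually abelian groups \cite{Cannon}, Coxeter groups \cite{DS}.
\item Almost convex for no generating set: lattices in Sol \cite{CFGT}, solvable Baumslag--Solitar groups of exponential growth \cite{MS}, and groups which are not finitely presented or have unsolvable word problem \cite{Cannon}.
\end{itemize}
Elder and Hermiller \cite{EH} showed moreover that $\BS(1,q)$, $q\geq2$, fails Po\'enaru's condition for its standard generators. As far as we know, the question had remained open for the non-solvable groups
\[ \BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle, \qquad |p|,|q|\geq 2. \]
We answer it.

\begin{theorem}\label{thm:main}
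Let $|p|,|q|\geq 2$. The group $\BS(p,q)$ is almost convex for some finite generating set if and only if $|p|=|q|$. If $|p|\neq|q|$, then for every finite generating set there is $\varepsilon>0$ such that $c(r)\geq\varepsilon r$ for all large $r$.
\end{theorem}

The arguments of \cite{CFGT,MS} produce two explicit, almost geodesic paths which reach the same point from different directions. They rely on precise estimates of word length. We also use two such paths, but we never need to know what geodesics look like: the second path is a translate of the first by an element which commutes with the endpoint. Comparing a path with a translated copy in this way is familiar from lower bounds for Dehn functions of doubles, see \cite{Bridson}.

The argument applies to graphs of $\ZZ^n$'s, and to arbitrary geometric actions. The answer then depends only on the holonomy, as we show in Section~\ref{sec:GBS}. The main step is proved in Section~\ref{sec:centralizers}, where we also find a Cayley graph of $F_2\times F_2$ which is not almost convex. The easy case $|p|=|q|$ is treated in Appendix~\ref{app}.

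\subsection{Definitions}\label{sec:defs}
Throughout, $G$ is a finitely generated group and $X$ is a space as above. An isometric action of $G$ on $X$ is \textbf{geometric} if it is cobounded and $\{g: go\in B(r)\}$ is finite for every $r$. We then write $d(g,h)=d(go,ho)$ and $|g|=d(1,g)$. By the \v Svarc--Milnor lemma, $|g|$ is comparable to word length up to multiplicative and additive constants. If $N\leq G$ is a finitely generated subgroup with word length $|\cdot|_N$, its \textbf{distortion} is
\[ \Delta(r)=\max\{|x|_N : x\in N,\ |x|\leq r\}. \]

Suppose that $G$ also acts, without inversions, on a locally finite tree $T$. Let $N$ be the stabilizer of a vertex $v$. Since $G$ commensurates $N$, the set
\[ K=\{g\in G : g \text{ centralizes a finite index subgroup of } N\} \]
is a normal subgroup of $G$.

\begin{definition}
The action of $G$ on $T$ is \textbf{folded} if
\begin{itemize}
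\item it is minimal and fixes no end, and $T$ is neither a point nor a line;
\item the subgroup $K$ does not act trivially on $T$.
\end{itemize}
\end{definition}

The word is borrowed from Whyte's quasi-isometric classification of graphs of $\ZZ^n$'s \cite{Whyte}. Our main tool says that, for a folded action, elements of $N$ can be shortened without leaving $N$.

\begin{theorem}\label{thm:descent}
Let $G$ act geometrically on $X$, and let $N$ be a vertex stabilizer for a folded action of $G$ on a tree. There is a constant $C$ such that, for every $x\in N$ with $|x|\geq C$, there exists $x'\in N$ with
\[ |x'|\leq |x|-1 \qquad\text{and}\qquad d(x,x')\leq C\,c(|x|+C). \]
In particular, if $N$ is finitely generated, then
\begin{equation}\label{eq:dist}
\Delta(r)\leq (r+1)\,\Delta\big(C\,c(r+C)\big)\qquad\text{for all } r\geq0.
\end{equation}
\end{theorem}

\subsection{Generalized Baumslag--Solitar groups}\label{sec:GBS}
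Let $\GBS_n$ be the class of fundamental groups of finite graphs of groups whose vertex and edge groups are all isomorphic to $\ZZ^n$. Let $G\in\GBS_n$. We take for $T$ the minimal subtree of its Bass--Serre tree, and we identify $N$ with $\ZZ^n$. Conjugation on finite index subgroups of $N$ defines the \textbf{holonomy} $\hol:G\to\GL_n(\QQ)$, whose kernel is $K$.

The holonomy is the linear part of an affine representation
\[ \alpha:G\to\QQ^n\rtimes\GL_n(\QQ), \]
which is used for instance in \cite{CV,LM}. To define it, note that every vertex group is commensurable with $N$, hence is naturally a lattice in $N\otimes\QQ=\QQ^n$. In the usual presentation of $G$, send the vertex groups to the corresponding translations, and each stable letter $s$ to the linear map $\hol(s)$. The defining relations are then satisfied.

Following \cite{Whyte}, we call $G$ \textbf{folded} if it is non-amenable and is not of the form $\ZZ^n\rtimes F$ with $F$ a free subgroup of $\GL_n(\ZZ)$.

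\begin{lemma}\label{lem:folded}
If $G\in\GBS_n$ is folded, then so is its action on $T$.
\end{lemma}

\begin{proof}
If $T$ is a point or a line, or if $G$ fixes an end, then $G$ is solvable. Now suppose that $K$ acts trivially on $T$. Each vertex group is abelian and commensurable with $N$, so it lies in $K$. Hence all vertex groups are equal to $K=N$. The quotient $F=G/N$ acts freely on $T$, so it is free and $G=N\rtimes F$. Finally $F$ acts faithfully on $N$, because $K=N$.
\end{proof}

\begin{theorem}\label{thm:GBS}
Let $G\in\GBS_n$ be folded.
\begin{enumerate}
\item\label{it:bounded} The group $G$ acts geometrically on an almost convex space if and only if $\hol(G)$ is bounded.
\item\label{it:linear} Suppose that some element of $\hol(G)$ has an eigenvalue of modulus different from $1$. Then for every geometric action of $G$ there is $\varepsilon>0$ such that $c(r)\geq\varepsilon r$ for all large $r$.
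\end{enumerate}
\end{theorem}

\begin{proof}
We write $N$ additively. Let $\|\cdot\|$ be the $\ell^1$-norm on $\QQ^n$, which restricts to the word length of $N$. By Lemma~\ref{lem:folded}, inequality \eqref{eq:dist} holds for every geometric action of $G$.

\eqref{it:bounded} If $\hol(G)$ is bounded, it preserves an inner product on $\RR^n$. Using $\alpha$, we get an isometric action of $G$ on $\RR^n\times T$. It is geometric, since $G\backslash T$ is finite and each vertex group acts on $\RR^n$ as a lattice of translations. Balls in this CAT(0) space are convex.

Conversely, suppose that $G$ acts geometrically on $X$ and that $c$ is bounded. By \eqref{eq:dist} there is $C_1$ with $\|x\|\leq C_1(|x|+1)$ for all $x\in N$. There is also $C_2$ with $|x|\leq C_2\|x\|$. Fix $g\in G$ and $x\in N$. For infinitely many $j>0$, the conjugate of $jx$ by $g$ lies in $N$, where it equals $j\hol(g)x$. For these $j$,
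\[ j\,\|\hol(g)x\|\leq C_1\big(2|g|+jC_2\|x\|+1\big). \]
Letting $j\to\infty$ gives $\|\hol(g)x\|\leq C_1C_2\|x\|$. Hence $\hol(G)$ is bounded.

\eqref{it:linear} The translation part of $\alpha(g)$ is at most exponential in the word length of $g$. So there is $\beta>0$ such that $\Delta(r)\leq e^{\beta r}$ for all $r\geq1$.

For a lower bound on $\Delta$, choose $g\in G$ such that $\hol(g)$ has an eigenvalue $\lambda$ with $|\lambda|>1$. Let $\varphi$ be a non-zero complex linear form with $\varphi\circ\hol(g)=\lambda\varphi$. Let $D$ be a finite set of coset representatives for $N'=N\cap g^{-1}Ng$ in $N$, and put
\[ M=\frac{|\lambda|}{|\lambda|-1}\,\max_{z\in D}|\varphi(z)|. \]
Start with $x_0\in N$ such that $|\varphi(x_0)|>M$. Given $x_j\in N$, choose $z_j\in D$ with $x_j+z_j\in N'$, and let $x_{j+1}\in N$ be the conjugate of $x_j+z_j$ by $g$. Then $|x_{j+1}|\leq|x_j|+|z_j|+2|g|$, whereas
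\[ |\varphi(x_{j+1})|-M\geq|\lambda|\,\big(|\varphi(x_j)|-M\big). \]
Thus $|x_j|$ grows at most linearly and $\|x_j\|$ grows exponentially. So there is $\gamma>0$ such that $\Delta(r)\geq e^{\gamma r}$ for large $r$. Inserting both bounds into \eqref{eq:dist} gives, for large $r$,
\[ c(r+C)\geq\frac{\gamma r-\log(r+1)}{\beta C}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\BS(p,q)$ belongs to $\GBS_1$. Since $|p|,|q|\geq2$, it contains a non-abelian free group. The only free subgroup of $\GL_1(\ZZ)$ is trivial, so $\BS(p,q)$ is folded. We have $\hol(t)=q/p$. If $|p|\neq|q|$, Theorem~\ref{thm:GBS}\eqref{it:linear} therefore applies to every Cayley graph. If $|p|=|q|$, the standard Cayley graph is almost convex by Appendix~\ref{app}.
\end{proof}

\begin{remark}
The same proof gives the linear lower bound for every non-amenable group in $\GBS_1$ whose holonomy is not contained in $\{\pm1\}$. In higher rank we leave two points undecided. Theorem~\ref{thm:GBS} does not cover the groups $\ZZ^n\rtimes F$ with $F\leq\GL_n(\ZZ)$. And when the holonomy is bounded, as for the CAT(0) groups of Leary and Minasyan \cite{LM}, the almost convex space it provides is not a Cayley graph.
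\end{remark}

\subsection{The role of centralizers}\label{sec:centralizers}
We now prove Theorem~\ref{thm:descent}. The first lemma is Cannon's procedure for pushing paths into a ball. We keep track of how far the path moves rather than of its length, which makes the bound linear in $c$.

\begin{lemma}\label{lem:push}
Let $k\geq1$ be an integer, and let $u,u'\in B(s)$ satisfy $d(u,u')\leq k$. Then $u$ and $u'$ are joined by a chain in $B(s)$ which stays within distance $k\,(c(s+k)+2)$ of $u$.
\end{lemma}

\begin{proof}
Write $c=c(s+k)$. Start with a chain from $u$ to $u'$ having at most $k$ steps. It lies within distance $k$ of $u$, hence in $B(s+k)$.

Suppose that we have a chain from $u$ to $u'$ in $B(s+j)$, where $1\leq j\leq k$. Move each of its points lying outside $B(s+j-1)$ into that ball, by a distance at most $1$ towards $o$. The endpoints do not move. Consecutive points are now at distance at most $3$, so we can join them inside $B(s+j-1)$ by chains with at most $c$ steps. The result is a chain in $B(s+j-1)$ lying within distance $c+1$ of the previous one. After $k$ such operations we obtain the required chain.
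\end{proof}

The second lemma is the only place where foldedness is used. A \textbf{half-tree} is a component of the complement of an open edge of $T$.

\begin{lemma}\label{lem:flip}
If the action of $G$ on $T$ is folded, then for every half-tree $H$ there is $y\in K$ such that $yH\cap H=\emptyset$.
\end{lemma}

\begin{proof}
We first recall why $H$ can be mapped into any half-tree $H'$. As $G$ is finitely generated and the action is minimal, every edge lies on the axis of a hyperbolic element \cite{CM}. So there is a hyperbolic element $h'$ with attracting end in $H'$ and repelling end $\xi$ outside $H'$. Likewise, there is a hyperbolic element $h$ with attracting end outside $H$. Since $G$ does not fix $\xi$, some point of the orbit $G\xi$ differs from the repelling end of $h$. Applying a large power of $h$ to this point, we find $g_0\in G$ such that $g_0\xi$ is not an end of $H$. Then $\xi$ is not an end of $g_0^{-1}H$. A large power of $h'$ therefore maps $g_0^{-1}H$ into $H'$.

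Now let $z\in K$ act non-trivially on $T$. There is a half-tree $H'$ with $zH'\cap H'=\emptyset$. Indeed, if $z$ is elliptic, take the half-tree beyond an edge which issues from a fixed vertex and is not fixed. If $z$ is hyperbolic, take a half-tree disjoint from its axis; one exists because $T$ is not a line. Choose $g\in G$ with $gH\subset H'$. Since $K$ is normal, $y=g^{-1}zg$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
We begin by fixing some constants. Choose $R$ such that every point of $X$ lies within distance $R$ of the orbit $Go$.

Consider the finitely many half-trees $H$ which are cut off by an edge at $v$ and do not contain $v$. For each of them, Lemma~\ref{lem:flip} provides $y_H\in K$ with $y_HH\cap H=\emptyset$. Let $Y=\max_H|y_H|$. Let $N_0$ be a finite index subgroup of $N$ which is centralized by all the $y_H$.

There is a constant $E$ such that, for all $g,h\in G$,
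\begin{equation}\label{eq:cross}
d(g,h)\leq 2R+1\ \text{ and }\ v\in[gv,hv]\quad\Longrightarrow\quad d(g,N_0)\leq E.
\end{equation}
Indeed, $g^{-1}v$ then lies on one of the finitely many segments $[v,\sigma v]$ with $|\sigma|\leq2R+1$. So $g^{-1}$ lies in one of finitely many left cosets of $N$, and hence in one of finitely many cosets $\gamma N_0$. Then $g\gamma\in N_0$ and $d(g,g\gamma)=|\gamma|$. Taking $g=h$ in \eqref{eq:cross} shows in particular that every element of $N$ lies within distance $E$ of $N_0$.

Finally, fix integers
\[ L\geq 2R+Y+E+1 \qquad\text{and}\qquad k\geq 2(L+R+E)+Y. \]

Let $x\in N$ with $r=|x|\geq L$. Move a distance $L$ from $xo$ along a geodesic towards $o$, and pass to a nearby orbit point. This gives $g\in G$ with
\[ |g|\leq r-L+R\qquad\text{and}\qquad d(g,x)\leq L+R. \]
If $gv=v$, then $g\in N$ and we take $x'=g$.

Otherwise $gv$ lies in one of the half-trees $H$ above; put $y=y_H$. Choose $x_0\in N_0$ with $d(x,x_0)\leq E$. Since $y$ commutes with $x_0$, we have $d(x_0,yx_0)=d(x_0,x_0y)=|y|$. Therefore
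\[ d(g,yg)\leq d(g,x_0)+d(x_0,yx_0)+d(yx_0,yg)\leq 2(L+R+E)+Y\leq k. \]
Moreover, both $go$ and $ygo$ lie in $B(s)$, where $s=r-L+R+Y\leq r$.

By Lemma~\ref{lem:push}, there is a chain $u_0,\dots,u_m$ from $go$ to $ygo$ in $B(s)$ which stays within distance $k(c(r+k)+2)$ of $go$. Choose $g_i\in G$ with $d(g_io,u_i)\leq R$, taking $g_0=g$ and $g_m=yg$. Then $d(g_i,g_{i+1})\leq 2R+1$. Now $g_0v\in H$, while $g_mv\in yH$ does not belong to $H$. So for some $i$ the segment $[g_iv,g_{i+1}v]$ leaves $H$, and therefore contains $v$. By \eqref{eq:cross} there is $x'\in N_0$ with $d(g_i,x')\leq E$. It satisfies
\[ |x'|\leq s+R+E=r-L+2R+Y+E\leq r-1 \]
and
\[ d(x,x')\leq (L+R)+k\big(c(r+k)+2\big)+R+E. \]
As $c(r+k)\geq1$, the first assertion holds for a large enough constant $C$.

For \eqref{eq:dist}, start from $x\in N$ with $|x|\leq r$ and apply the first assertion repeatedly. After at most $r$ steps we reach an element of length less than $C$. This expresses $x$ as a product of at most $r+1$ elements of $N$, each of length at most $C\,c(r+C)$.
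\end{proof}

We close with two applications in which the vertex group is not abelian.

\begin{remark}
Let $N$ be a non-abelian free group of finite rank, or the fundamental group of a closed hyperbolic surface. Let $G=N\rtimes F$, where $F$ is a non-abelian free group of finite rank. Suppose that the monodromy $F\to\Out(N)$ is not injective and has infinite image. Then $G$ is almost convex for no generating set.

Indeed, a non-trivial element in the kernel of the monodromy has a lift which centralizes $N$. So the action of $G$ on the Cayley tree of $F$ is folded. If $G$ were almost convex, $N$ would be undistorted by \eqref{eq:dist}. As in the proof of Theorem~\ref{thm:GBS}\eqref{it:bounded}, the monodromy would then change stable lengths in $N$ by a bounded factor only. Every conjugacy class of $N$ would have a finite orbit. This is impossible, since there is a finite set of conjugacy classes whose pointwise stabilizer in $\Out(N)$ is finite.
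\end{remark}

\begin{remark}
Theorem~\ref{thm:descent} also gives information when $N$ is undistorted. The group $G=F(a_0,a_1)\times F(b,t)$ is almost convex for its standard generators. We claim that it is not almost convex for the generating set
\[ S=\{\,a_0b^{-1},\ (a_0b^{-1})^3,\ a_1b,\ (a_1b)^3,\ b,\ t\,\}. \]
The action on the Cayley tree of the second factor is folded, with $N=F(a_0,a_1)$. The element $x=a_0^{3j}a_1^{3j}=(a_0b^{-1})^{3j}(a_1b)^{3j}$ has length at most $2j$. On the other hand, the homomorphism $G\to\ZZ$ sending $a_0,a_1,b,t$ to $1,-1,1,0$ maps $S$ into $\{0,1\}$. Hence $|a_0^{3j}|\geq3j$.

If $c$ were bounded, Theorem~\ref{thm:descent} would give a sequence in $N$ from $x$ to $1$ whose terms have length at most $2j$ and whose steps lie in a finite set independent of $j$. The vertex $a_0^{3j}$ separates $x$ from $1$ in the Cayley tree of $N$. So some term would lie at bounded distance from $a_0^{3j}$, a contradiction for large $j$.
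\end{remark}

\appendix
\section{The unimodular case}\label{app}

Let $G=\BS(p,\eta p)$ with $p\geq1$ and $\eta=\pm1$, and use the generators $a,t$. We show that $G$ is almost convex. This is presumably known. The proof verifies a form of the falsification by fellow traveller property of Neumann and Shapiro \cite{NS}.

\begin{lemma}\label{lem:fftp}
For every non-geodesic word $w$ there is a shorter word $w'$ representing the same element, such that each vertex of the path $w$ lies within distance $p$ of a vertex of the path $w'$.
\end{lemma}

\begin{proof}
If $w$ is not freely reduced, cancel a pair of letters. If $w$ contains a subword $t^{\pm1}a^{pj}t^{\mp1}$, replace it by $a^{\eta pj}$. Otherwise
\[ w=a^{k_0}t^{e_1}a^{k_1}\cdots t^{e_\ell}a^{k_\ell}\qquad(e_i=\pm1) \]
is reduced in the sense of Britton, as is any geodesic word for the same element. The subgroup $\langle a^p\rangle$ is normal, with quotient $\ZZ/p\ZZ*\ZZ$. By the normal form in this quotient, the geodesic word has the same $e_i$, and its exponents have the form $k_i+\eta^ip\,\delta_i$ with $\delta_i\in\ZZ$. Moving the extra powers of $a^p$ to the left shows that $\sum\delta_i=0$.

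Put $m_i=\eta^ik_i$, so that $\sum|m_i+p\delta_i|<\sum|m_i|$. By convexity of the absolute value,
\[ \sum_i|\delta_i|\,\big(|m_i+p\operatorname{sign}\delta_i|-|m_i|\big)<0. \]
Since $\sum\delta_i=0$, we can pair the positive and negative units of the $\delta_i$. This yields $i\neq j$ with $|m_i+p|+|m_j-p|<|m_i|+|m_j|$. Let $w'$ be obtained from $w$ by replacing $m_i$ with $m_i+p$ and $m_j$ with $m_j-p$. It is shorter than $w$ and represents the same element. Between the two modified syllables, corresponding vertices differ by right multiplication by $a^{\pm p}$. Along these syllables the paths follow the same cosets of $\langle a\rangle$, with an endpoint shifted by $p$.
\end{proof}

Now let $x,y\in B(s)$ with $d(x,y)\leq3$. If $|x|\leq6p$, join $x$ to $y$ through the identity. Otherwise, extend a geodesic $w$ from $1$ to $x$ by at most three letters so as to reach $y$. The resulting word has length at most $|y|+6$. Applying Lemma~\ref{lem:fftp} at most six times, we obtain a geodesic $w'$ from $1$ to $y$ which passes within $6p$ of every vertex of $w$.

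From $x$, go back $6p+1$ steps along $w$, cross over to $w'$ in at most $6p$ steps, and follow $w'$ to $y$. The crossing takes place in $B(|x|-1)$ and ends at a vertex of length at least $|x|-12p-1$. So the whole chain lies in $B(s)$ and has at most $24p+5$ steps. Hence $G$ is almost convex.

\end{document}
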